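\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{\textbf{Totally geodesic tangle decompositions of hyperbolic knots}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a method for assembling hyperbolic knots from tangles with totally geodesic boundary. Its main ingredient is a $12$-string tangle in $S^2\times[0,1]$ whose two ends are isometric to the modular surface of level $5$, and whose strings do not respect the icosahedral structure of the cusps. For each $n$, we then obtain a hyperbolic knot in $S^3$ whose complement contains $n$ disjoint totally geodesic planar surfaces with meridional boundary. This settles, for surfaces with boundary, questions raised by Adams and Schoenfeld in 2004 and by Chesebro and DeBlois in 2007.
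\end{abstract}

\section{Introduction}

Put $G={\rm PSL}(2,\mathbb{C})$. Hyperbolic metrics on $3$-manifolds and $3$-orbifolds are understood to be complete and of finite volume. Let $K\subset S^3$ be a hyperbolic knot or link. A sphere $\Sigma$ meeting $K$ transversely cuts it into two tangles. Call $\Sigma$ a {\it totally geodesic sphere} for $K$ if $\Sigma\setminus K$ is isotopic to a totally geodesic surface in $S^3\setminus K$. The hyperbolic metric is then the union of two metrics with totally geodesic boundary, one on each tangle complement.

Links with totally geodesic spheres are easily made, by doubling a tangle across its boundary. But the double of an $m$-string tangle has $m$ components, and Conway mutation does not alter this number. To get a knot, one needs two tangles whose boundaries are exactly isometric, while their strings pair up the punctures differently.

In knot complements, embedded totally geodesic surfaces of any kind are scarce. Menasco and Reid \cite{MR92} conjectured that closed ones do not exist; Leininger \cite{Le06} found closed ones for two-component links. Adams and Schoenfeld \cite{AS05} constructed totally geodesic Seifert surfaces (see also \cite{A08}), and asked whether a knot complement can contain any other embedded totally geodesic surface. Chesebro and DeBlois \cite{CD07,CD14} built two-component links by gluing tangles along totally geodesic $4$-punctured spheres. With a view to doing the same for knots, they asked in \cite{CD07} whether a knot complement can contain a separating totally geodesic surface.

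Recently DeBlois, Gharagozlou and Hoffman \cite{DGH25} disproved the Menasco--Reid conjecture, by exhibiting four knot complements with closed embedded totally geodesic surfaces. As literally posed, both questions are answered by these examples. However, a closed surface does not cut the knot into tangles, and to our knowledge the case of surfaces with boundary has remained open.

\begin{que}\label{que}
Can the complement of a hyperbolic knot in $S^3$ contain an embedded separating totally geodesic surface that is not closed? In particular, can a knot have a totally geodesic sphere?
\end{que}

We answer both parts affirmatively, and show that there is no bound on the number of disjoint totally geodesic spheres. Each of our spheres meets the knot in $12$ points. The precise statement is Theorem \ref{thm:main}.

Our construction shares a viewpoint with the method of Chen \cite{Ch23}, who computes representations of arborescent knots tangle by tangle. The traces on the boundary sphere of a tangle determine the boundary representation, if it is irreducible, and representations of two tangles can be glued once these traces agree. There the tangles are given, and agreement is a system of equations to be solved. Here we design tangles whose boundary traces are forced, so that their holonomy representations can be glued in any order. The traces are forced because each boundary covers the rigid orbifold $\mathbb{H}^2/{\rm PSL}(2,\mathbb{Z})$. Rigid $2$-orbifolds were used to produce totally geodesic surfaces in \cite{AS05,DGH25}, and as in \cite{DGH25} we describe irregular covers by permutations. The new point is that the covering maps of adjacent tangles need not match.

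Section 2 collects the results we quote and introduces a $12$-punctured sphere $X$. Section 3 explains how tangles bounded by $X$ are glued, and how such tangles can be found. In Section 4 we construct the essential tangle and deduce the main theorem. All computations are given in full and can be checked by hand.

\section{Preparations}

\subsection{Algebraic and geometric aspects}

Write the modular group as
$$\Delta={\rm PSL}(2,\mathbb{Z})=\langle x,s\mid x^3,s^2\rangle,$$
where $s$ is $z\mapsto-1/z$ and $t:=xs$ is $z\mapsto z+1$. Let $\Gamma(5)\subset\Gamma_1(5)$ denote the images in $\Delta$ of the usual congruence subgroups.

\begin{lem}\label{lem:trace}
If $\rho:\Delta\to G$ is a homomorphism with $\rho(t)$ parabolic, then $\rho$ is conjugate to the inclusion.
\end{lem}

\begin{proof}
Since $\rho(t)$ has infinite order, $\rho(x)$ and $\rho(s)$ are nontrivial. Hence they have lifts $\mathbf{x},\mathbf{s}\in{\rm SL}(2,\mathbb{C})$ with
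$${\rm tr}(\mathbf{x})=1,\qquad {\rm tr}(\mathbf{s})=0,\qquad {\rm tr}(\mathbf{x}\mathbf{s})=2.$$
Their commutator has trace $3\ne2$, so the pair is irreducible. An irreducible pair is determined up to conjugacy by these three traces \cite{Go09}.
\end{proof}

Besides Mostow--Prasad rigidity and the Poincar\'e conjecture \cite{MT07}, we use the following forms of hyperbolization. Here manifolds and orbifolds are compact, connected, orientable and $3$-dimensional, and are called hyperbolic if their interiors are.

\begin{thm}\label{thm:quoted}
\begin{enumerate}
\item[\rm(a)] A manifold with nonempty boundary that has a hyperbolic finite cover is hyperbolic.
\item[\rm(b)] Suppose an irreducible orbifold has nonempty singular set and nonempty boundary consisting of tori, and each of its closed incompressible Euclidean $2$-suborbifolds is boundary parallel. Then it is hyperbolic, Euclidean or Seifert fibered. In the last two cases, its finite manifold covers are Seifert fibered.
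\item[\rm(c)] Let $M$ be a manifold and $A\subset\partial M$ a union of disjoint annuli. Suppose each component of $\partial_hM:=\overline{\partial M\setminus A}$ has negative Euler characteristic, and the double $DM$ along $\partial_hM$ is hyperbolic. Then the metric of $DM$ is the double of a hyperbolic metric on $M\setminus A$ with totally geodesic boundary.
\end{enumerate}
\end{thm}

Parts (a) and (c) are standard consequences of Thurston's theorem for Haken manifolds and of rigidity; see \cite{Mo84}. Part (b) is the orbifold theorem \cite{BLP05}. For the topology of orbifolds, refer to \cite{BMP03}.

\subsection{Combinatorial aspects}\label{sec:X}

A $\Delta$-set on which $x$ and $s$ have no fixed points determines a surface covering $\mathbb{H}^2/\Delta$. This surface is glued from ideal triangles without shear. The triangles are the $x$-orbits, their sides are the points of the set, $s$ tells which sides are glued, and the cusps are the finite $t$-orbits.

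Let $\Omega=\{p_k,q_k,c_k\colon k\in\mathbb{Z}\}$, and define a permutation $\tau$ of $\Omega$ by
$$\tau(p_k)=p_{k+5},\qquad \tau(q_k)=q_{k-5},\qquad \tau(c_k)=c_{k+2}.$$
It has $12$ orbits.

\begin{conv}
Permutations act on the left. A permutation commuting with $\tau$ is presented by listing some of its cycles; the others are their translates under the powers of $\tau$.
\end{conv}

Let $\Delta$ act on $\Omega$ by
\begin{align}
x&=(c_0\ p_1\ p_0)(c_1\ q_1\ q_0)(p_{-1}\ p_2\ q_3)(q_{-1}\ q_2\ p_3), \label{eq:x}\\
s&=(c_0\ p_0)(c_1\ q_0)(p_1\ p_{-1})(q_1\ q_{-1})(p_2\ q_2)(p_3\ q_{-2}). \label{eq:s}
\end{align}
Then
\begin{align}
t(p_k)=p_{k+1},\qquad t(q_k)=q_{k+1},\qquad t(c_k)=c_k. \label{eq:t}
\end{align}
Denote the surfaces determined by $\Omega$ and by $\Omega_m:=\Omega/\langle\tau^m\rangle$ by $X_\infty$ and $X_m$, respectively.

These surfaces are easy to picture. The translates of the last two triangles in (\ref{eq:x}) form a strip, in which the triangles point alternately up and down. Each of them has one side on a rim of the strip, and to that side is attached a self-folded triangle enclosing a cusp $c_k$. The cusps $c_k$ occur along the strip in the order of their indices. In particular, $X_\infty$ becomes simply connected when all the $c_k$ are filled in.

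In $X_m$ the strip closes up to an annulus. So $X_m$ is a sphere with $2m+2$ cusps, namely the $c_k$ for $k\in\mathbb{Z}/2m$, and the orbits $p=\{p_k\}$, $q=\{q_k\}$. Put
$$X=X_5,\qquad \mathcal{C}=\{p,q\}\cup\{c_k\colon k\in\mathbb{Z}/10\}.$$

\begin{lem}\label{lem:X}
\begin{enumerate}
\item[\rm(i)] $X$ has an isometry $h$ that exchanges $p,q$ and sends $c_k$ to $c_{k+1}$ for all $k$.
\item[\rm(ii)] $X$ is isometric to $\mathbb{H}^2/\Gamma(5)$. Consequently, ${\rm Isom}(X)$ acts transitively on $\mathcal{C}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The glide reflection moving each triangle of the strip to the next one extends over the self-folded triangles.

(ii) Identify $\Omega_1$ with the set of nonzero column vectors in $\mathbb{F}_5^2$ up to sign, via
$$c_0=(1,0),\qquad c_1=(2,0),\qquad p_k=(k,1),\qquad q_k=(2k,2).$$
Then (\ref{eq:s}), (\ref{eq:t}) become the linear action of $\Delta$, so $X_1=\mathbb{H}^2/\Gamma_1(5)$. The cover $\mathbb{H}^2/\Gamma(5)\to X_1$ is cyclic of degree $5$ and is branched exactly at the cusps $c_0,c_1$ of width $1$. The cover $X\to X_1$ is cyclic of degree $5$ and is branched exactly at $p,q$.

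Now $X_1$ is a $4$-punctured sphere, so it has an isometry exchanging $\{c_0,c_1\}$ with $\{p,q\}$: each double transposition of four points of $\mathbb{CP}^1$ is induced by a M\"obius transformation. (These are the isometries underlying Conway mutation \cite{Ru87}.) A connected cyclic cover of the sphere of given degree, branched at two given points, is unique. Thus the isometry lifts to an isometry $X\to\mathbb{H}^2/\Gamma(5)$. Finally, $\Delta/\Gamma(5)$ acts transitively on the cusps of $\mathbb{H}^2/\Gamma(5)$.
\end{proof}

The cusps of $X$ are thus arranged as the vertices of an icosahedron. Their widths in our triangulation are $25,25,1,\ldots,1$, so most isometries of $X$ do not preserve the triangulation.

\section{Methodology}

\subsection{Gluing tangles along $X$}

A {\it cap} is a $3$-ball with $6$ disjoint properly embedded arcs, whose complement carries a hyperbolic metric with totally geodesic boundary, together with an isometry from that boundary to $X$. The arcs determine a partition of $\mathcal{C}$ into pairs, called the {\it pairing} of the cap.

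A {\it cylinder} is $S^2\times[0,1]$ with $12$ disjoint arcs, each joining the two ends, whose complement carries a hyperbolic metric with totally geodesic boundary, together with an isometry from each end to $X$. Following the arcs from end $1$ to end $0$ defines its {\it permutation}, an element of ${\rm Sym}(\mathcal{C})$.

Neither caps nor cylinders contain closed components. No orientations are prescribed.

\begin{lem}\label{lem:glue}
\begin{enumerate}
\item[\rm(i)] If a cylinder exists, then the permutations of all cylinders form a subgroup $\mathcal{G}$ of ${\rm Sym}(\mathcal{C})$ that contains the image of ${\rm Isom}(X)$.
\item[\rm(ii)] Gluing a cap, any number of cylinders, and another cap in a row gives a hyperbolic link in $S^3$. Each gluing sphere is a totally geodesic sphere for this link.
\end{enumerate}
\end{lem}

\begin{proof}
An isometry between two ends extends over the punctures, to a homeomorphism of spheres matching the endpoints of the arcs. Hyperbolic metrics glued by an isometry of totally geodesic boundary components give a hyperbolic metric, for which the gluing surface is totally geodesic. This proves (ii), and shows that two cylinders stack to form a cylinder.

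Hence $\mathcal{G}$ is closed under multiplication, so it is a subgroup. Changing the identification of one end with $X$ multiplies the permutation by that of an arbitrary isometry.
\end{proof}

\subsection{A cap}

We use the well-known passage from triangulations to ideal octahedra; see \cite{CFMP07}. The resulting tangle is a $5$-fold cyclic branched cover of the tangle $S$ of \cite{CD14}.

\begin{lem}\label{lem:cap}
A cap exists.
\end{lem}

\begin{proof}
Take tetrahedra $T_m$, $m\in\mathbb{Z}/5$, each with vertices $0,1,2,3$. Glue the faces $012$ and $013$ of $T_m$ by the map fixing $0$ and $1$. Glue the face $023$ of $T_m$ to the face $123$ of $T_{m+1}$ by $0\mapsto2$, $2\mapsto3$, $3\mapsto1$. Both maps come from odd permutations, so the resulting complex $W$ is orientable.

We determine the vertex link. Write $ij$ for the end at $i$ of the edge joining $i$ to $j$; this is a vertex of the corner triangle at $i$. The first gluing folds the corners at $0$ and $1$. It also joins the corners at $2$ and $3$ into a quadrilateral $R_m$, with vertices
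$$32,\qquad 31=21,\qquad 23,\qquad 20=30$$
in cyclic order. The second gluing attaches the side $(23,20)$ of $R_m$ to the side $(31,32)$ of $R_{m+1}$, in this order. It attaches the side $(30,32)$ of $R_m$ to the folded corner $1$ of $T_{m+1}$, and the side $(21,23)$ to the folded corner $0$ of $T_{m-1}$.

So the $R_m$ form a closed strip of ten triangles, with all the vertices $30,32$ on one rim and all the vertices $21,23$ on the other. Each side on a rim is closed off by a self-folded triangle. This is the triangulation of $X$. Thus $W$ is a closed $3$-manifold with one vertex and six edges.

The dual graph of $W$ is a $5$-cycle with a loop at each node, and $\pi_1(W)$ is obtained from its fundamental group by adding one relation for each edge of $W$. The five edges $01$ kill the five loops. Modulo these loops, a curve encircling the sixth edge runs once along the strip, hence once around the $5$-cycle. So $\pi_1(W)=1$, and $W\cong S^3$. Removing a neighborhood of the vertex leaves a ball, in which the edges form six arcs.

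A truncated tetrahedron with its six original edges deleted is homeomorphic to a regular ideal octahedron. Give each $T_m$ this metric, and realize the face pairings by isometries. These preserve the symmetric horoballs, so the metric is complete. All dihedral angles equal $\pi/2$, so the corner triangles form a totally geodesic boundary. By the symmetry of the octahedron, they are glued without shear. Hence the boundary is isometric to $X$.
\end{proof}

\subsection{An orbifold with two modular ends}\label{sec:O}

Let $B$ be a disk with three cone points of order $2$, based at a boundary point. Choose standard generators $a,w,s$ of $\pi_1(B)$, with $t=aws$ the boundary loop, and put
$$x=aw,\qquad y=ws=at.$$
The moves
$$(a,w,s)\mapsto(a,wsw,w),\qquad (a,w,s)\mapsto(w,waw,s)$$
produce new standard systems of generators with the same product $t$. They change $(x,y)$ into $(xy^{-1},y)$ and $(x,x^{-1}y)$, respectively. Apply the first move twice, the second once, and the first once more. The result is a standard system $(a',w',s')$ with
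\begin{align}
x':=a'w'=xy^{-3}xy^{-2},\qquad x's'=xs=t. \label{eq:x'}
\end{align}

In $B\times\{0\}$, take the subdisk containing the cone points of $a,w$, with boundary $x$. Attach to it a copy of the cone on $S^2(2,2,3)$, along a disk containing the two cone points of order $2$. Do the same in $B\times\{1\}$ with $a',w'$. Let $O$ be the orbifold obtained in this way from $B\times[0,1]$. By van Kampen's theorem,
\begin{align}
\Pi:=\pi_1(O)=\langle x,s,a\mid x^3,\ s^2,\ a^2,\ (ax)^2,\ x'^3\rangle. \label{eq:Pi}
\end{align}
The boundary of $O$ consists of the annulus $A=\partial B\times[0,1]$ and two disks $\partial_0O$, $\partial_1O$, each with cone points of orders $2$ and $3$. Their groups are copies of $\Delta$, with generators $(x,s)$ and $(x',s')$. Each nontrivial element of a local group of $O$ is conjugate to one of $a,w,s,x^{\pm1},x'^{\pm1}$.

For a cover $M$ of $O$, let $\partial_hM$ denote the preimage of $\partial_0O\cup\partial_1O$, and let $DM$ denote the double along $\partial_hM$. Let $Q$ be the double cover of $O$ defined by $a,w,s\mapsto-1$.

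\begin{lem}\label{lem:hyperbolic}
The orbifold $DQ$ is hyperbolic.
\end{lem}

\begin{proof}
The corresponding cover of $B$ is a one-holed torus $F$, with $\pi_1(F)$ freely generated by $x,y$. The orbifold $Q$ is obtained from $F\times[0,1]$ by attaching two handles $D^2(3)\times[0,1]$, along simple closed curves representing $x$ in $F\times\{0\}$ and $x'$ in $F\times\{1\}$. Their homology classes are $(1,0)$ and $(2,-5)$. Each of the two components of $\partial_hQ$ is a disk with two cone points of order $3$.

It follows that $Q$ lies in a lens space $L$ of order $5$, in the following way. Let $C_0,C_1$ be the cores of the two Heegaard solid tori, and let $e$ be an arc joining them that is vertical in $L\setminus(C_0\cup C_1)=T^2\times\mathbb{R}$. Then $Q$ is the complement of a neighborhood of $e$, with singular set the remaining parts of $C_0,C_1$, both of order $3$. Any sphere in $L$ separates, so it meets each $C_i$ in an even number of points. We check four properties.

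(1) {\it $Q$ is irreducible.} A sphere missing the singular set lies in a copy of the handlebody $F\times[0,1]$, so it bounds a ball. A sphere with two cone points meets only one core, say $C_0$. It bounds a ball in the open solid torus $L\setminus C_1$, and this ball misses the connected set $e\cup C_1$. The arc of $C_0$ inside it is unknotted, because $\pi_1(L\setminus(C_0\cup C_1))=\mathbb{Z}^2$.

(2) {\it $Q$ has no closed incompressible Euclidean $2$-suborbifold.} A torus lies in a copy of $F\times[0,1]$, where it compresses. The sphere $S^2(3,3,3)$ is excluded by parity.

(3) {\it $\partial_hQ$ is incompressible.} An essential curve in $\partial_hQ$ is parallel to a boundary circle, so it is a meridian of $e$. A compressing disk, with at most one cone point, would give a sphere meeting $e$ once. By parity this sphere misses $C_0\cup C_1$. But then it bounds a ball in $T^2\times\mathbb{R}$, and meets $e$ an even number of times.

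(4) {\it An annulus in $Q$ whose boundary curves are essential in $\partial_hQ$ is boundary parallel.} Such an annulus extends to a sphere in $T^2\times\mathbb{R}$ meeting $e$ twice. The ball bounded by this sphere meets $e$ in an arc. The arc is unknotted, because $\pi_1((T^2\times\mathbb{R})\setminus e)$ is free.

By (1), (3) and the usual innermost circle argument, $DQ$ is irreducible. Moreover, a closed incompressible Euclidean $2$-suborbifold can be isotoped to meet $\partial_hQ$ in a minimal collection of curves, essential in both. The collection is nonempty by (2), so the suborbifold is a torus, cut into annuli. By (4) and minimality, each annulus is parallel to a copy of $\partial F\times[0,1]$. Hence the torus is parallel to $\partial DQ$, and Theorem \ref{thm:quoted} (b) applies.

To finish, we find a finite manifold cover of $DQ$ that is not Seifert fibered. Let $N\to Q$ be the regular cover with group
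$$H_1(\pi_1(Q))=\mathbb{Z}^2/\langle(3,0),(6,-15)\rangle=\mathbb{Z}/3\times\mathbb{Z}/15.$$
The classes of $x,x'$ have order $3$, so $N$ is a manifold, and each component of $\partial_hQ$ is covered by $15$ pairs of pants. These are incompressible, by (3) and the equivariant loop theorem. If $DN$ were Seifert fibered, the pants would be horizontal, and $N$ would be an interval bundle with horizontal boundary $\partial_hN$. This is impossible, since $N$ is connected and $\partial_hN$ has $30$ components.
\end{proof}

\begin{cor}\label{cor:modular}
Let $P\to O$ be a finite connected cover by a manifold, and let $P^\circ$ be the complement in $P$ of the preimage of $A$. Then $P^\circ$ has a hyperbolic metric with totally geodesic boundary. For $i=0,1$, the part of the boundary over $\partial_iO$ is isometric to the corresponding cover of $\mathbb{H}^2/\Delta$, by an isometry respecting the labeling of cusps by $t$-orbits.
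\end{cor}

\begin{proof}
The manifold $DP$ and the orbifold $DQ$ have a common finite cover. So the first assertion follows from Lemma \ref{lem:hyperbolic} and Theorem \ref{thm:quoted} (a), (c).

Let $\Lambda$ be the normal core of $\pi_1(DP)$ in $\pi_1(DO)$. By Mostow--Prasad rigidity, conjugation of $\Lambda$ by $\gamma\in\pi_1(DO)$ is induced by a unique isometry $\rho(\gamma)$. It preserves orientation, because $DO$ is orientable. Thus $\rho:\pi_1(DO)\to G$ is a homomorphism extending the holonomy of $DP$.

Some power of $t$ is a nontrivial peripheral element of $\pi_1(DP)$, so $\rho(t)$ is parabolic. By (\ref{eq:x'}) and Lemma \ref{lem:trace}, the representation of each $\pi_1(\partial_iO)=\Delta$ given by $\rho$ is conjugate to the inclusion. Restricting to the boundary subgroups of $P$ gives the second assertion.
\end{proof}

\section{A family of knots with totally geodesic spheres}

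This section is devoted to proving

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[\rm(i)] Every partition of the $12$ cusps of $\mathbb{H}^2/\Gamma(5)$ into pairs is the pairing of a cap.
\item[\rm(ii)] For each $n\ge1$, there is a hyperbolic knot $K_n\subset S^3$ with $n$ pairwise disjoint, nonparallel totally geodesic spheres. Each of the corresponding planar surfaces is isometric to $\mathbb{H}^2/\Gamma(5)$. Moreover, ${\rm vol}(S^3\setminus K_n)\le Cn$ for a constant $C$ independent of $n$.
\end{enumerate}
\end{thm}

We construct a cover of $O$ of degree $60$, show that it is a cylinder, and then determine the group $\mathcal{G}$.

\subsection{A permutation representation of $\Pi$}\label{sec:perm}

Let $x,s$ act on $\Omega$ by (\ref{eq:x}), (\ref{eq:s}), and put
\begin{align}
a=(c_0\ q_0)(p_1\ q_1)(p_0\ c_1)(p_{-1}\ p_{-2})(p_2\ q_7)(q_3\ q_4). \label{eq:a}
\end{align}
Define a permutation $g$, commuting with $t$ and $\tau$, by
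\begin{align}
g(p_k)=p_{k+3},\qquad g(q_k)=q_{k-2},\qquad
g(c_k)=\begin{cases}c_{k+5},&2\mid k,\\ c_{k-3},&2\nmid k.\end{cases} \label{eq:g}
\end{align}

\begin{lem}\label{lem:perm}
These formulas define an action of $\Pi$ on $\Omega$, in which $x'=gxg^{-1}$ and $s'=gsg^{-1}$. None of $a,w,s,x,x'$ has a fixed point in $\Omega_1$.
\end{lem}

\begin{proof}
First,
$$w=ax=(c_0\ q_1)(p_1\ c_1)(p_0\ q_0)(p_{-1}\ q_7)(p_2\ q_4)(q_3\ p_{-2})$$
is an involution. Next, $y=at$ acts as follows, together with all $\tau$-translates. The labels on the arrows are explained in Section \ref{sec:topology}, and can be ignored for now.
\begin{equation}\label{eq:y}
\begin{aligned}
&c_0\xrightarrow{\sigma_0}q_0\xrightarrow{\sigma_0^{-1}}p_1\xrightarrow{\theta_0}q_7\xrightarrow{\theta_{-1}}q_9\xrightarrow{\sigma_{-2}^{-1}}c_{-4},
&\qquad& p_3\xrightarrow{\theta_1}p_3,\\
&c_1\xrightarrow{\sigma_0^{-1}}p_0\xrightarrow{\sigma_0}q_1\xrightarrow{\theta_1^{-1}}p_7\xrightarrow{\theta_2^{-1}}p_9\xrightarrow{\sigma_2}c_5,
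&& q_3\xrightarrow{\theta_0^{-1}}q_3.
\end{aligned}
\end{equation}
We compute $x'^{-1}=y^2x^{-1}y^3x^{-1}$ by applying the four factors in turn, reading each row of the following table from left to right.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc|cc}
\text{start}&x^{-1}&y^3&x^{-1}&y^2&\text{label of }y^3&\text{label of }y^2\\ \hline
p_0&p_1&c_{-4}&p_{-10}&p_{-3}&\theta_0\theta_{-1}\sigma_{-2}^{-1}&\sigma_{-2}\theta_{-1}^{-1}\\
p_{-3}&p_{-6}&q_6&c_{-1}&q_6&\sigma_{-1}&1\\
q_6&c_{-1}&p_2&p_{-1}&p_0&\theta_0^{-1}&1\\ \hline
c_0&p_0&p_9&q_{-7}&q_{-7}&\sigma_0\theta_1^{-1}\theta_2^{-1}&\theta_2^{-2}\\
q_{-7}&p_{12}&p_{15}&p_{16}&q_{-6}&\theta_3^{-1}&\theta_3\theta_2\\
q_{-6}&p_8&p_8&q_{-3}&c_0&\theta_2^3&\theta_1\sigma_0^{-1}
\end{array}
\end{equation}
This gives two cycles of $x'$. The involution $p_k\leftrightarrow q_k$, $c_k\leftrightarrow c_{1-k}$ commutes with $x,s,a$, and supplies two more. Hence
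$$x'=(p_0\ q_6\ p_{-3})(c_0\ q_{-6}\ q_{-7})(q_0\ p_6\ q_{-3})(c_1\ p_{-6}\ p_{-7}).$$
All $12$ orbits of $\tau$ are represented here. So $x'^3=1$, and the relations in (\ref{eq:Pi}) hold.

On the other hand,
$$gxg^{-1}=(c_5\ p_4\ p_3)(c_{-2}\ q_{-1}\ q_{-2})(p_2\ p_5\ q_1)(q_{-3}\ q_0\ p_6).$$
These are translates of the fourth, second, first and third cycles of $x'$, respectively. Thus $x'=gxg^{-1}$, and $s'=x'^{-1}t=gsg^{-1}$. The last assertion can be read off from the displayed cycles.
\end{proof}

Let $P$ and $P_\infty$ be the covers of $O$ determined by $\Omega_5$ and $\Omega$. By Lemma \ref{lem:perm} they are manifolds, and they are connected because $\langle x,s\rangle$ is transitive. The preimage of $A$ in $P$ consists of $12$ annuli, indexed by the set $\mathcal{C}$ of $t$-orbits. Each annulus runs from the end over $\partial_0O$ to the end over $\partial_1O$.

By Corollary \ref{cor:modular}, $P^\circ$ is hyperbolic with totally geodesic boundary, and its end over $\partial_0O$ is $X$. Since $g$ conjugates $(x,s)$ to $(x',s')$, it identifies $X$ with the other end. Under this identification, the cusp $c\in\mathcal{C}$ at end $1$ belongs to the annulus indexed by $g(c)$.

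\subsection{The topological type of $P$}\label{sec:topology}

Let $\widehat{P}$ be obtained from $P$ by attaching a $2$-handle along each of the $12$ annuli. The cocores are $12$ arcs joining the two boundary spheres of $\widehat{P}$, and their complement is homeomorphic to $P^\circ$.

\begin{lem}\label{lem:topology}
$\widehat{P}$ is homeomorphic to $S^2\times[0,1]$.
\end{lem}

\begin{proof}
Attach $2$-handles to $P_\infty$ along the annuli indexed by the $c_k$, $k\in\mathbb{Z}$, and call the result $Y$. We first show that $Y$ is simply connected.

The group $\pi_1(Y)$ is the fundamental group of the following $2$-complex. The vertex set is $\Omega$. From each vertex there is an edge to its image under each of $x,s,a$. There are $2$-cells for all lifts of the relators in (\ref{eq:Pi}), and for the loops $t$ at the vertices $c_k$.

Consider the subcomplex formed by the $x$-edges, the $s$-edges, and the $2$-cells for $x^3$, $s^2$, $t$. It contains every vertex. Its fundamental group is that of $X_\infty$ with the cusps $c_k$ filled in, which is trivial by Section \ref{sec:X}. So we may collapse it, and $\pi_1(Y)$ is generated by the $a$-edges.

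By the relator $a^2$, opposite $a$-edges are inverse to each other. By the relator $(ax)^2$, the three $a$-edges leaving an $x$-orbit are equal. Let $\sigma_m$ and $\theta_m$ be the classes of the $a$-edges leaving $\tau^m\{c_0,p_1,p_0\}$ and $\tau^m\{p_{-1},p_2,q_3\}$, respectively. By (\ref{eq:a}), those leaving $\tau^m\{c_1,q_1,q_0\}$ and $\tau^m\{q_4,q_7,p_{-2}\}$ then represent $\sigma_m^{-1}$ and $\theta_m^{-1}$. So the $\sigma_m,\theta_m$ generate $\pi_1(Y)$.

The path $y=at$ starting at $\omega\in\Omega$ represents the class of the $a$-edge leaving $t(\omega)$. These classes are the labels in (\ref{eq:y}); translating by $\tau$ raises all their subscripts by $1$. Multiplying labels gives the last two columns of (\ref{eq:table}).

The first three rows of (\ref{eq:table}) make up the lift of the relator $x'^{-3}$ at $p_0$, and the last three make up its lift at $c_0$. After cancellation, the two relations read
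$$\theta_0\,\sigma_{-1}\,\theta_0^{-1}=1,\qquad
\sigma_0\theta_1^{-1}\,\theta_2\,\theta_1\sigma_0^{-1}=1.$$
Hence $\sigma_{-1}=\theta_2=1$. Translating by powers of $\tau$, we get $\sigma_m=\theta_m=1$ for all $m$. Thus $\pi_1(Y)=1$.

The quotient $Y/\langle\tau^5\rangle$ is $P$ with the ten handles indexed by the $c_k$ attached, and its fundamental group is $\langle\tau^5\rangle\cong\mathbb{Z}$. Since $t^{25}(p_0)=\tau^5(p_0)$, the core of the annulus indexed by $p$ generates this group. So $\widehat{P}$ is simply connected. Its boundary consists of two spheres, and the lemma follows from the Poincar\'e conjecture.
\end{proof}

Therefore $\widehat{P}$, with its $12$ arcs, is a cylinder. Its permutation is the one induced by $g$: it fixes $p,q$, and acts on the $c_k$ as in (\ref{eq:g}).

\subsection{The permutations of cylinders}

\begin{lem}\label{lem:symmetric}
$\mathcal{G}={\rm Sym}(\mathcal{C})$.
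\end{lem}

\begin{proof}
By Lemmas \ref{lem:X} and \ref{lem:glue} (i), $\mathcal{G}$ is a transitive group containing $g$ and $h$. So it contains
$$h^{-5}g=(p\ q)(c_1\ c_3\ c_5\ c_7\ c_9).$$
Taking powers, we see that $\mathcal{G}$ contains the transposition $(p\ q)$ and the $5$-cycle $\zeta=(c_1\ c_3\ c_5\ c_7\ c_9)$. It also contains $h\zeta h^{-1}$, a $5$-cycle on the $c_k$ with $k$ even.

Write $u\sim v$ if $u=v$ or $(u\ v)\in\mathcal{G}$. This is a $\mathcal{G}$-invariant equivalence relation, so all classes have the same size $d$, with $d\ge2$ and $d\mid12$.

Suppose $d=2$. Then the partner of a point fixed by $\zeta$ is also fixed by $\zeta$. This is impossible, as $\zeta$ has seven fixed points. So the class of $p$ contains $q$ and some $c_k$. Both $5$-cycles fix $p$, hence preserve this class, and therefore $d\ge7$. Thus $d=12$, and $\mathcal{G}$ contains all transpositions.
\end{proof}

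\subsection{Conclusion and discussion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Attach a cylinder to the cap of Lemma \ref{lem:cap}. The result is a cap, whose pairing is the old one transported along the arcs of the cylinder. By Lemma \ref{lem:symmetric}, every pairing arises in this way.

(ii) Fix one cap for each of the finitely many pairings. Start with any of them, and attach $n-1$ copies of $\widehat{P}$. The result is a cap; label $\mathcal{C}$ as $u_1,\ldots,u_{12}$ so that its pairing is
$$\{u_1,u_2\},\ \{u_3,u_4\},\ \ldots,\ \{u_{11},u_{12}\}.$$
Close up with the fixed cap whose pairing is
$$\{u_2,u_3\},\ \{u_4,u_5\},\ \ldots,\ \{u_{12},u_1\}.$$
The twelve arcs join into a single circle $K_n$.

By Lemma \ref{lem:glue} (ii), $K_n$ is a hyperbolic knot in $S^3$, and the $n$ gluing spheres are totally geodesic. The corresponding planar surfaces are isometric to $\mathbb{H}^2/\Gamma(5)$ by Lemma \ref{lem:X} (ii). Being distinct totally geodesic surfaces, no two of them are isotopic. Finally, the volume equals $(n-1){\rm vol}(P^\circ)$ plus the volumes of two caps from a finite list.
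\end{proof}

The surfaces in Theorem \ref{thm:main} are embedded, separating and not closed, so Question \ref{que} has a positive answer.

Each of these surfaces supports a bending deformation in the sense of Johnson and Millson \cite{JM87}.

\begin{cor}
Regard the holonomy of $K_n$ as a representation into ${\rm SO}(3,1)\subset{\rm SO}(4,1)$. It lies in an $n$-parameter family of representations into ${\rm SO}(4,1)$, whose tangent classes in $H^1(S^3\setminus K_n;\mathbb{R}^{3,1})$ are linearly independent.
\end{cor}

\begin{proof}
The $n$ spheres split the knot group as an iterated amalgamated product. Each surface group fixes a line in $\mathbb{R}^{3,1}$, and so is centralized by a circle subgroup of ${\rm SO}(4,1)$. Conjugating the factors on one side of each surface by this circle gives the family.

Each factor contains two surface groups with different invariant planes, so it fixes no nonzero vector. The Mayer--Vietoris sequence then shows that the sum of the $n$ fixed lines injects into $H^1$. Its image is spanned by the tangent classes.
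\end{proof}

\begin{rmk}
The linear growth of volume in Theorem \ref{thm:main} cannot be improved. By Miyamoto's inequality \cite{Mi94}, a hyperbolic $3$-manifold $M$ with totally geodesic boundary has volume at least $v_8|\chi(\partial M)|/2$, where $v_8$ is the volume of the regular ideal octahedron. So $n$ disjoint totally geodesic $12$-punctured spheres force the volume to be at least $10v_8n$.
\end{rmk}

\begin{rmk}
The construction depends on the exceptional symmetry of $X$, and gives spheres with exactly $12$ punctures. We do not know whether a hyperbolic knot can have a totally geodesic Conway sphere, that is, one with $4$ punctures.
\end{rmk}

\end{document}
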